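\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}

\title[Restriction Bounds by Conservation of Flux]{Restriction bounds for the free resolvent by conservation of flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Galkowski--Smith bounds for the free resolvent restricted to hypersurfaces in $\R^d$, and of the resulting resonance free region for delta potentials. Each of the two bounds comes from a flux identity and an absorption argument. The general bound is obtained without its logarithmic factor and for $C^{1,\alpha}$ hypersurfaces. The bound for strictly convex hypersurfaces is obtained in the class $C^{1,1}$.
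\end{abstract}

\maketitle

\section{Introduction}

A thin wall that partly transmits waves, such as the boundary of a quantum corral, can be modelled by a potential concentrated on a hypersurface. Galkowski and Smith \cite{GS} showed that the resonances of such a potential recede from the real axis at least logarithmically. In this paper we give an elementary proof of their theorem and of the resolvent estimate behind it.

Let $d\ge2$ and $0<\alpha\le1$. Throughout, $\Gamma\subset\R^d$ is a finite union of compact subsets of embedded $C^{1,\alpha}$ hypersurfaces. We write $\delta_\Gamma$ for its surface measure and $d_\Gamma>0$ for its diameter, which is also the diameter of its convex hull. A hypersurface is \emph{strictly convex} if, near each of its points, there are a continuous unit normal $\nu$ and a constant $c>0$ with
\begin{equation}\label{convex}
\nu(x)\cdot(x-y)\ge c\,|x-y|^2
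\end{equation}
for all $x,y$ on the hypersurface. For $C^2$ hypersurfaces this says that the second fundamental form is definite. We speak of the \emph{convex case} when $\Gamma$ is a finite union of compact subsets of strictly convex $C^{1,1}$ hypersurfaces.

Let $\gamma$ be restriction to $\Gamma$, so that $\gamma^*f=f\delta_\Gamma$. For a bounded self-adjoint operator $V$ on $L^2(\Gamma)$, put
$$
-\Delta_{V,\Gamma}=-\Delta+\gamma^*V\gamma\,,\qquad R_V(\lambda)=(-\Delta_{V,\Gamma}-\lambda^2)^{-1}\,.
$$
The resonances are the poles of the continuation of $R_V(\lambda)$ from $\Im\lambda\gg0$. For odd $d$ the continuation is to $\C$. For even $d$ it is to the logarithmic cover of $\C\setminus\{0\}$, and as in \cite{GS} our estimates concern the range $-\pi\le\arg\lambda\le2\pi$.

\begin{theorem}\label{thm:res}
Let $a=\frac12$ in general, and $a=\frac23$ in the convex case. For each $\e>0$ there is $R>0$ such that every resonance of $-\Delta_{V,\Gamma}$ with $|\Re\lambda|\ge R$ satisfies
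\begin{equation}\label{region}
\Im\lambda\le-\bigl(a\,d_\Gamma^{-1}-\e\bigr)\log|\Re\lambda|\,.
\end{equation}
\end{theorem}

The substance of Theorem \ref{thm:res} is a bound on $G(\lambda)=\gamma R_0(\lambda)\gamma^*$, where $R_0(\lambda)$ is the outgoing free resolvent. Write $\la\lambda\ra=(2+|\lambda|^2)^{1/2}$ and $t_-=\max(0,-t)$.

\begin{theorem}\label{thm:main}
The operator $G(\lambda)$ is compact on $L^2(\Gamma)$, and
\begin{equation}\label{general}
\|G(\lambda)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C\,\la\lambda\ra^{-\frac12}\,e^{d_\Gamma(\Im\lambda)_-}\,.
\end{equation}
In the convex case,
\begin{equation}\label{curved}
\|G(\lambda)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C\,\la\lambda\ra^{-\frac23}\log\la\lambda\ra\,e^{d_\Gamma(\Im\lambda)_-}\,.
\end{equation}
If $d=2$, these bounds are asserted for $|\lambda|\ge1$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item These results contain Theorems 1 and 2 of \cite{GS}. There \eqref{general} is proved for $\alpha=1$, with an extra factor $\log\la\lambda\ra$ when $d\ge3$, and \eqref{curved} is proved for $C^{2,1}$ hypersurfaces. Galkowski and Smith expected that the logarithms could be removed and that $C^{1,1}$ would suffice for \eqref{curved}. We do not remove the logarithm from \eqref{curved}.
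\item Small $\lambda$ must be excluded when $d=2$, since the kernel then contains the term $-\frac1{2\pi}\log\lambda$. When $d=1$ the set $\Gamma$ is finite, and both bounds for $|\lambda|\ge1$ can be read off from the kernel $\frac{i}{2\lambda}e^{i\lambda|x-y|}$.
\end{itemize}

\medskip

The exponents in Theorem \ref{thm:main} correspond to the $L^2$ restriction bounds for eigenfunctions. In the smooth setting these are due to Tataru \cite{Tat}, using work of Greenleaf and Seeger \cite{GrS}; see also Burq, G\'erard and Tzvetkov \cite{BGT}. In \cite{GS} the general bound is proved by mollifying the hypersurface, splitting the wave propagator into packets, and applying the Cotlar--Stein lemma. The convex bound is deduced from Blair's theorem \cite{Blair} on spectral clusters for rough metrics. The later treatments in \cite[Appendix]{HT} and \cite{GSp} also rest on restriction theorems, and retain the logarithms.

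Our proof uses no restriction theorem, wave packets or stationary phase. For \eqref{general} we restrict the Schr\"odinger kernel to $\Gamma$. This turns the problem into an energy estimate on a Lipschitz graph, in which the flux through the graph is small enough to be absorbed. For \eqref{curved} we use the fact that a wave emitted from a cap of size $\ell$ meets the distant part of a convex hypersurface at an angle $\gtrsim\ell$. Its $L^2$ norm there is controlled by its total flux, and the total flux is the quantity we are trying to estimate.

Section \ref{sec:prelim} collects standard formulas. The two flux arguments are in Sections \ref{sec:general} and \ref{sec:convex}. Theorem \ref{thm:main} is deduced from them in Section \ref{sec:complex}, and Theorem \ref{thm:res} in Section \ref{sec:res}. Those last two sections follow the scheme of \cite{GS}, with all proofs included.

\section{Preliminaries}\label{sec:prelim}

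Unlabelled norms are $L^2$ norms or $L^2$ operator norms. Inner products are linear in the first argument, and $\hat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$.

\subsection{The operator $-\Delta_{V,\Gamma}$}
By the trace inequality $\|\gamma u\|^2\le C\|u\|\,\|u\|_{H^1}$, the form $\|\nabla u\|^2+\la V\gamma u,\gamma u\ra$ on $H^1(\R^d)$ is closed and bounded below. The associated self-adjoint operator \cite[Theorem VIII.15]{RS} is $-\Delta_{V,\Gamma}$. Its domain consists of the $u\in H^1$ for which the distribution $-\Delta u+\gamma^*V\gamma u$ lies in $L^2$.

\subsection{Green's function}
The resolvent $R_0(\lambda):H^{-1}_{\rm comp}\to H^1_{\rm loc}$ is holomorphic in $\lambda$, with kernel
$$
G_0(\lambda,x,y)=\frac i4\Bigl(\frac{\lambda}{2\pi r}\Bigr)^{\frac d2-1}H^{(1)}_{\frac d2-1}(\lambda r)\,,\qquad r=|x-y|\,.
$$
For bounded $\lambda$ and $r$ this is $O(r^{2-d})$ if $d\ge3$, and $O(1+|\log|\lambda||+|\log r|)$ if $d=2$. By the Schur test, the part of $G(\lambda)$ with $r<\e$ has norm tending to $0$ with $\e$. The remaining part has a bounded kernel. Thus $G(\lambda)$ is a holomorphic family of compact operators, and Theorem \ref{thm:main} holds for $|\lambda|\le2$.

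We need two facts about Hankel functions \cite[\S\S9.1, 9.2]{AS}: the identity $(z^{-k}H_k^{(1)})'=-z^{-k}H^{(1)}_{k+1}$, and the asymptotic formula
$$
H^{(1)}_k(z)=\bigl(\tfrac{2}{\pi z}\bigr)^{\frac12}e^{i(z-\frac{k\pi}2-\frac\pi4)}\bigl(1+O(|z|^{-1})\bigr)\,,\qquad \Re z\ge1\,.
$$
With $q=iH^{(1)}_{d/2}/H^{(1)}_{d/2-1}$, they show that there is $z_0>0$ such that $q$ is holomorphic for $\Re z\ge z_0$, and in that region
\begin{equation}\label{hankel}
\partial_rG_0=i\lambda\,q(\lambda r)\,G_0\,,\qquad |q(z)-1|\le C|z|^{-1}\,.
\end{equation}

\subsection{The spectral density}
For $\lambda\in\C$, let $E(\lambda)$ be the operator on $L^2(\Gamma)$ with kernel
\begin{equation}\label{Ekernel}
c_d\,\lambda^{d-2}\int_{\sph^{d-1}}e^{i\lambda\omega\cdot(x-y)}\,d\omega\,,\qquad c_d=\tfrac\pi2(2\pi)^{-d}\,.
\end{equation}
It is entire in $\lambda$, and $E(-\lambda)=(-1)^dE(\lambda)$. For $\lambda>0$ its kernel is $\Im G_0$, so
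\begin{equation}\label{Epos}
\Im\la G(\lambda)f,f\ra=\la E(\lambda)f,f\ra=c_d\,\lambda^{d-2}\int_{\sph^{d-1}}\bigl|\widehat{f\delta_\Gamma}(\lambda\omega)\bigr|^2\,d\omega\ge0\,.
\end{equation}
For $\Im\lambda>0$, Plancherel's theorem gives
\begin{equation}\label{spectral}
\la G(\lambda)f,g\ra=\frac1{(2\pi)^d}\int\frac{\widehat{f\delta_\Gamma}(\xi)\,\overline{\widehat{g\delta_\Gamma}(\xi)}}{|\xi|^2-\lambda^2}\,d\xi
=\frac2\pi\int_0^\infty\frac{r\,\la E(r)f,g\ra}{r^2-\lambda^2}\,dr\,.
\end{equation}
In particular $G(-\bar\lambda)=G(\lambda)^*$. Hence
\begin{equation}\label{jump}
G(\lambda)-G(e^{i\pi}\lambda)=2iE(\lambda)
\end{equation}
for $\lambda>0$, and for all $\lambda$ by analytic continuation.

\section{Restriction Bounds for General Hypersurfaces}\label{sec:general}

In this section we prove the following bound on spherical shells of arbitrary radius and thickness.

\begin{prop}\label{prop:shell}
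For every bounded interval $J\subset\R$ and $f\in L^2(\Gamma)$,
\begin{equation}\label{shell}
\int_{|\xi|^2\in J}\bigl|\widehat{f\delta_\Gamma}(\xi)\bigr|^2\,d\xi\le C\,|J|^{\frac12}\,\|f\|^2\,.
\end{equation}
\end{prop}

It rests on an estimate for a single oscillatory integral.

\begin{lemma}\label{lem:osc}
There is $\e_0=\e_0(n,\alpha)>0$ with the following property. Let $F\in C^{1,\alpha}(\R^n)$ be real and compactly supported, with $\|\nabla F\|_\infty\|F\|_{C^{1,\alpha}}\le\e_0$. Then for real $\tau\ne0$ and compactly supported $f\in L^2(\R^n)$,
$$
\int\Bigl|\int e^{i\tau(x\cdot y+F(x)F(y))}f(y)\,dy\Bigr|^2dx\le2\Bigl(\frac{2\pi}{|\tau|}\Bigr)^n\|f\|^2\,.
$$
\end{lemma}

Kernels of this form also appear in work of Temur \cite[Lemma 2.1]{Tem}, who treats Lipschitz functions with a power loss by induction on scales. The decomposition of $F$ below, and the condition $\sum2^j\|F_j\|_\infty<\infty$, are borrowed from Peller's commutator estimates for operator Lipschitz functions; see \cite{AP}. The passage from time decay to \eqref{shell} is standard in Kato's theory of smooth operators \cite{Kato}.

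\begin{proof}[Proof of Proposition \ref{prop:shell}]
The square root of the left side of \eqref{shell} is a seminorm in $f$, and it is unchanged by rigid motions. By compactness we may therefore assume that $\Gamma$ lies in a small piece of a graph $x_d=F(x')$, with $F(0)=0$ and $\nabla F(0)=0$. Multiplying $F$ by a cutoff at scale $\delta$ gives $\|F\|_{C^{1,\alpha}}=O(1)$ and $\|\nabla F\|_\infty=O(\delta^\alpha)$. So we may assume that Lemma \ref{lem:osc} applies to $F$, with $n=d-1$.

Let $\mu=f\delta_\Gamma$, and let $p_\e$ be the heat kernel at time $\e>0$. The formula for the kernel of $e^{it\Delta}$ gives, for $t\ne0$,
\begin{align*}
\Phi_\e(t)&:=\int e^{-(\e+it)|\xi|^2}|\hat\mu(\xi)|^2\,d\xi\\
&=\frac{(2\pi)^d}{(4\pi it)^{d/2}}\int p_\e(z)\iint e^{i|x-y-z|^2/4t}\,d\mu(y)\,d\bar\mu(x)\,dz\,.
\end{align*}
For fixed $z$, the last exponential is $e^{-ix\cdot y/2t}$ times a unimodular function of $x$ and one of $y$. On the graph, $x\cdot y=x'\cdot y'+F(x')F(y')$. Lemma \ref{lem:osc} thus bounds the inner double integral by $C|t|^{(d-1)/2}\|f\|^2$. Since $p_\e$ is a probability density,
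$$
|\Phi_\e(t)|\le C\,|t|^{-\frac12}\|f\|^2\,.
$$
If $J$ has center $s$ and length $w$, then
$$
\int\frac{e^{-\e|\xi|^2}|\hat\mu(\xi)|^2}{1+w^{-2}(|\xi|^2-s)^2}\,d\xi=\frac w2\int e^{-w|t|+its}\,\Phi_\e(t)\,dt\le C\,w^{\frac12}\|f\|^2\,.
$$
Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Normalize $f$ by $(2\pi)^n\|f\|^2=1$, and set
$$
u(s,x)=\int e^{i(x\cdot y+sF(y))}f(y)\,dy\,.
$$
Then $\partial_su=iF(D)u$, where $F(D)$ is the Fourier multiplier with symbol $F$, and $\|u(s)\|=1$ for all $s$. The function $H(x)=\tau F(x/\tau)$ is bounded and has Lipschitz constant $L=\|\nabla F\|_\infty$. Put
$$
I(h)=\int|u(H(x)+h,x)|^2\,dx\,,\qquad M=\sup_{h\in\R}I(h)\,.
$$
After the substitution $x\mapsto x/\tau$, the lemma says that $I(0)\le2$. We show that $M\le2$.

Fix $h$, let $B=\|H\|_\infty$, and let $P_s$ be multiplication by the indicator function of $\{x:H(x)+h>s\}$. Integrating $\partial_s|u|^2$ from $s=h-B$ up to the graph gives
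\begin{equation}\label{flux1}
I(h)=1+2\Re\int_{h-B}^{h+B}\bigl\la iF(D)u(s),P_su(s)\bigr\ra\,ds\,.
\end{equation}
In particular $M\le1+4B\|F\|_\infty<\infty$. Since $F(D)$ is self-adjoint, $\Re\la iF(D)P_su,P_su\ra=0$. We may therefore replace $F(D)u$ by $F(D)(1-P_s)u$ in \eqref{flux1}.

Take an even Schwartz function $\phi$ of integral $1$, with $\hat\phi$ supported in the unit ball, and let $\phi_j=2^{jn}\phi(2^j\cdot)$. Taylor's formula gives $\|F-\phi_j*F\|_\infty\le C2^{-j(1+\alpha)}\|F\|_{C^{1,\alpha}}$. With $F_0=\phi*F$ and $F_j=(\phi_j-\phi_{j-1})*F$ for $j\ge1$, we obtain
$$
F=\sum_{j\ge0}F_j\,,\qquad\sum_{j\ge0}2^j\|F_j\|_\infty\le C_{n,\alpha}\|F\|_{C^{1,\alpha}}\,.
$$

The operator $F_j(D)$ has norm $\|F_j\|_\infty$, and its kernel is supported in $|x-\tilde x|\le2^j$. If $|x-\tilde x|\le2^j$ and $H(\tilde x)+h\le s<H(x)+h$, then both points lie in the set where $|H+h-s|\le2^jL$. Hence
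$$
\bigl|\bigl\la F_j(D)(1-P_s)u(s),P_su(s)\bigr\ra\bigr|\le\|F_j\|_\infty\int_{|H(x)+h-s|\le2^jL}|u(s,x)|^2\,dx\,.
$$
By Fubini's theorem, the integral of the right side over $s\in\R$ equals
$$
\|F_j\|_\infty\int_{|h'-h|\le2^jL}I(h')\,dh'\le2^{j+1}\|F_j\|_\infty\,LM\,.
$$
Summing over $j$ in \eqref{flux1} gives $M\le1+4C_{n,\alpha}\e_0M$. It suffices to take $\e_0=1/(8C_{n,\alpha})$.
\end{proof}

We will use Proposition \ref{prop:shell} through two consequences.

\begin{corol}
For $z\in\C$ and $w>0$,
\begin{equation}\label{tail}
\int_{||\xi|^2-z|\ge w}\frac{|\widehat{f\delta_\Gamma}(\xi)|^2}{\bigl||\xi|^2-z\bigr|}\,d\xi\le C\,w^{-\frac12}\|f\|^2\,.
\end{equation}
If $f$ is supported in a ball of radius $\ell$, and $\lambda\ge\ell^{-1}$, then
\begin{equation}\label{local}
\la E(\lambda)f,f\ra\le C\,(\ell/\lambda)^{\frac12}\|f\|^2\,.
\end{equation}
In particular, $\|E(\lambda)\|\le C\lambda^{-\frac12}$ for $\lambda\ge1$.
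\end{corol}

\begin{proof}
By \eqref{shell}, the region $2^kw\le||\xi|^2-z|<2^{k+1}w$ contributes at most $C(2^kw)^{-1/2}\|f\|^2$ to \eqref{tail}. Sum over $k\ge0$.

For \eqref{local}, center the ball at the origin and let $\mu=f\delta_\Gamma$. Apply the inequality
$$
|v(\lambda)|^2\le C\ell\int_\lambda^{\lambda+1/\ell}\bigl(|v|^2+\ell^{-2}|v'|^2\bigr)\,dr
$$
to $v(r)=\hat\mu(r\omega)$, multiply by $\lambda^{d-1}\le r^{d-1}$, and integrate over $\omega$. By \eqref{Epos},
$$
\lambda\,\la E(\lambda)f,f\ra\le C\ell\int_{\lambda\le|\xi|\le\lambda+1/\ell}\bigl(|\hat\mu|^2+\ell^{-2}|\nabla\hat\mu|^2\bigr)\,d\xi\,.
$$
Here $|\xi|^2$ ranges over an interval of length at most $3\lambda/\ell$. Also, $\partial_j\hat\mu$ is the Fourier transform of $-ix_jf\delta_\Gamma$, and $\|x_jf\|\le\ell\|f\|$. So \eqref{shell} bounds the right side by $C\ell\,(\lambda/\ell)^{1/2}\|f\|^2$. The last assertion is the case $\ell=1+d_\Gamma$.
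\end{proof}

\section{Restriction Bounds for Strictly Convex Hypersurfaces}\label{sec:convex}

\begin{prop}\label{prop:convex}
In the convex case, $\|E(\lambda)\|\le C\lambda^{-\frac23}$ for $\lambda\ge1$.
\end{prop}

Since $\la E(\lambda)f,f\ra^{1/2}$ is a seminorm, we may again assume that $\Gamma$ is a small piece of one hypersurface $\Sigma$. Precisely, we assume that $d_\Gamma<R_1$ and that, on a neighborhood of the set of points within distance $R_1$ of $\Gamma$, the following holds. The hypersurface $\Sigma$ is the boundary of $\Omega=\{x_d>F(x')\}$, where $F\in C^{1,1}$ and $|\nabla F|\le\frac12$, and \eqref{convex} holds for the outward normal of $\Omega$.

Write $N=\|E(\lambda)\|$, which is finite by \eqref{Ekernel}. The next lemma bounds the off-diagonal part of $G(\lambda)$ in terms of $N$. Below, $B(y,\ell)$ is an open ball and $\bar B(y,\ell)$ is its closure.

\begin{lemma}\label{lem:far}
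There are constants $K$ and $C$ such that, if $y_0\in\Gamma$, $\lambda\ge\ell^{-1}>0$, and $f$ is supported in $\bar B(y_0,\ell)$, then
$$
\|G(\lambda)f\|^2_{L^2(\Gamma\setminus\bar B(y_0,K\ell))}\le\frac{CN}{\lambda\ell}\,\|f\|^2\,.
$$
\end{lemma}

The dyadic decomposition in $|x-y|$ that follows, stopped at $\lambda^{-1/3}$, is familiar from the treatment of curved arcs in \cite{BGT}. Lemma \ref{lem:far} replaces the oscillatory integral estimates used there. Its proof applies the classical flux identity for outgoing waves on a star-shaped domain, in the spirit of Rellich and of Morawetz and Ludwig \cite{ML}.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $\ell_0=\lambda^{-1/3}$, and take nested dyadic grids of half-open cubes with diameters $\ell=2^k\ell_0$, $k\ge0$. Call two cubes of diameter $\ell$ \emph{close} if their distance is at most $K\ell$. Parents of close cubes are close. Hence $\Gamma\times\Gamma$ is covered by finitely many disjoint products $Q\times Q'$ of two kinds:
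\begin{enumerate}
\item[(i)] $Q$ and $Q'$ have diameter $\ell_0$ and are close;
\item[(ii)] $Q$ and $Q'$ have diameter $\ell\ge\ell_0$ and are not close, but their parents are.
\end{enumerate}
Each cube occurs in a bounded number of these products. Let $f_Q=\mathbf 1_Qf$.

For a pair of kind (i), the positivity of $E(\lambda)$, the Cauchy--Schwarz inequality and \eqref{local} give
$$
|\la E(\lambda)f_{Q'},f_Q\ra|\le C\,(\ell_0/\lambda)^{\frac12}\,\|f_{Q'}\|\,\|f_Q\|\,.
$$
For a pair of kind (ii), note that $2iE(\lambda)g=G(\lambda)g-\overline{G(\lambda)\bar g}$. Lemma \ref{lem:far}, with any $y_0\in Q'\cap\Gamma$, gives
$$
|\la E(\lambda)f_{Q'},f_Q\ra|\le C\,(N/\lambda\ell)^{\frac12}\,\|f_{Q'}\|\,\|f_Q\|\,.
$$
At each scale, the products $\|f_{Q'}\|\,\|f_Q\|$ sum to at most $C\|f\|^2$. Summing the geometric series in $\ell$ and taking the supremum over $\|f\|=1$, we obtain
$$
N\le C\lambda^{-\frac23}+C\lambda^{-\frac13}N^{\frac12}\,.
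$$
This implies $N\le C\lambda^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:far}]
Translate so that $y_0=0$, and let $A=\Gamma\cap\bar B(0,\ell)$. The constant $K$ will be large, and until it is fixed the constants $C$ do not depend on it. We may assume $K\ell<R_1$, since otherwise the left side vanishes. Set
$$
U=B(0,K\ell)\cup\bigl(\Omega\cap B(0,R_1)\bigr)\,.
$$
The boundary $\partial U$ consists of parts of two spheres centered at $0$, together with the part of $\Sigma$ between them. Because $|\nabla F|\le\frac12$, the spheres meet $\Sigma$ transversally, so $U$ is a Lipschitz domain. Let $\nu$ be its outward normal, and put $\theta(x)=\nu(x)\cdot x/|x|$. On $\partial U$ we have $|x|\ge K\ell$. Moreover $\theta=1$ on the spheres, and $\theta\ge c|x|$ on $\Sigma$ by \eqref{convex}.

The function $u=R_0(\lambda)(f\delta_\Gamma)$ lies in $H^1_{\rm loc}$ and is smooth near $\partial U$. Green's formula gives
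$$
\int_U\bigl(|\nabla u|^2-\lambda^2|u|^2\bigr)-\int_{\partial U}\bar u\,\partial_\nu u=\la f,G(\lambda)f\ra\,.
$$
Taking imaginary parts and using \eqref{Epos}, we find
\begin{equation}\label{flux2}
\Im\int_{\partial U}\bar u\,\partial_\nu u=\la E(\lambda)f,f\ra\le N\|f\|^2\,.
\end{equation}

Define $T:L^2(A)\to L^2(\partial U)$ by $Tf=\theta^{1/2}u|_{\partial U}$. Its kernel is bounded, so $\|T\|<\infty$. We claim that for large $K$,
\begin{equation}\label{claim}
\theta^{-\frac12}\partial_\nu u=i\lambda\,(T+T')f\,,\qquad\text{where}\quad\|T'\|\le\tfrac12\|T\|\,.
\end{equation}
Granting this, \eqref{flux2} yields
$$
N\|f\|^2\ge\lambda\Re\bigl\la(T+T')f,Tf\bigr\ra\ge\lambda\|Tf\|^2-\tfrac12\lambda\|T\|^2\|f\|^2\,.
$$
Taking the supremum over unit vectors $f\in L^2(A)$ gives $\|T\|^2\le2N/\lambda$. The set $\Gamma\setminus\bar B(0,K\ell)$ lies in $\partial U$, and $\theta\ge cK\ell$ on it. This proves the lemma.

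It remains to prove \eqref{claim}. For $x\in\partial U$, $y\in A$ and $r=|x-y|$, formula \eqref{hankel} gives $\partial_{\nu(x)}G_0=i\lambda\,\theta\,m_1m_2\,G_0$, where
$$
m_1(x,y)=q(\lambda r)\,\frac{|x|}{r}\,,\qquad m_2(x,y)=1-\frac{\nu(x)\cdot y}{\nu(x)\cdot x}\,.
$$
Thus the kernel of $T'$ is that of $T$ multiplied by $m_1m_2-1$. For a function $m$ on $\partial U\times A$, define
$$
\|m\|_*=\inf\Bigl\{\sum_k\|a_k\|_\infty\|b_k\|_\infty\;:\;m(x,y)=\sum_ka_k(x)\,b_k(y)\Bigr\}\,.
$$
This norm is submultiplicative, and multiplying a kernel by $m$ increases the operator norm by at most the factor $\|m\|_*$. So it suffices to show that $\|m_j-1\|_*\le C/K$ for $j=1,2$.

Consider $m_1$, and let $\kappa=1/(8\sqrt d)$. For fixed $x$, the function $r=\bigl(\sum(x_j-y_j)^2\bigr)^{1/2}$ is holomorphic on the complex polydisc $|y_j|\le\kappa|x|$, and there $\bigl|r-|x|\bigr|\le\frac12|x|$. In particular $\Re(\lambda r)\ge K/2$. By \eqref{hankel}, $m_1(x,\cdot)$ is holomorphic and bounded by $C$ on this polydisc once $K$ is large. Cauchy's inequalities then give
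$$
m_1(x,y)=q(\lambda|x|)+\sum_{\beta\ne0}a_\beta(x)\,y^\beta\,,\qquad|a_\beta(x)|\le C\,(\kappa K\ell)^{-|\beta|}\,.
$$
Since $|q(\lambda|x|)-1|\le C/K$, and $|y^\beta|\le\ell^{|\beta|}$ on $A$, we obtain $\|m_1-1\|_*\le C/K$.

For $m_2$, write
$$
1-m_2(x,y)=\sum_{j=1}^d\frac{\nu_j(x)-\nu_{0,j}}{\nu(x)\cdot x}\;y_j+\frac1{\nu(x)\cdot x}\;(\nu_0\cdot y)\,,
$$
where $\nu_0$ is the normal to $\Sigma$ at $0$. Each term is a function of $x$ times a function of $y$. On $A$ we have $|y_j|\le\ell$ and, since $\Sigma$ is $C^{1,1}$, $|\nu_0\cdot y|\le C\ell^2$. On the part of $\partial U$ in $\Sigma$ we have $|\nu(x)-\nu_0|\le C|x|$ and $\nu(x)\cdot x\ge c|x|^2$. On the spheres, $\nu(x)\cdot x=|x|\le R_1$. Everywhere on $\partial U$, therefore,
$$
\frac{|\nu(x)-\nu_0|}{\nu(x)\cdot x}\le\frac C{K\ell}\,,\qquad\frac1{\nu(x)\cdot x}\le\frac C{(K\ell)^2}\,.
$$
Hence $\|m_2-1\|_*\le C/K$, and \eqref{claim} follows.
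\end{proof}

\section{Resolvent Bounds in the Complex Plane}\label{sec:complex}

We now prove Theorem \ref{thm:main} for $|\lambda|\ge2$. Let $a$ be as in Theorem \ref{thm:res}, and let $f,g$ be unit vectors in $L^2(\Gamma)$.

Sections \ref{sec:general} and \ref{sec:convex}, together with the parity of $E$, show that $\|E(\lambda)\|\le C\la\lambda\ra^{-a}$ for real $\lambda$. By \eqref{Ekernel}, $\|E(\lambda)\|\le C|\lambda|^{d-2}e^{d_\Gamma|\Im\lambda|}$ for all $\lambda$. So the function
$$
(\lambda+i)^a\,e^{id_\Gamma\lambda}\,\la E(\lambda)f,g\ra
$$
grows at most polynomially in the upper half plane, and is bounded by $C$ on $\R$. The Phragm\'en--Lindel\"of theorem, and parity again, give
\begin{equation}\label{Ecomplex}
\|E(\lambda)\|\le C\,\la\lambda\ra^{-a}\,e^{d_\Gamma|\Im\lambda|}\,,\qquad\lambda\in\C\,.
\end{equation}

\subsection{The upper half plane}
By continuity and the relation $G(-\bar\lambda)=G(\lambda)^*$, we may assume $0<\arg\lambda\le\frac\pi2$. Put $\rho=|\lambda|$. In the last integral of \eqref{spectral}, deform the segment $[\rho-1,\rho+1]$ to the semicircle $|r-\rho|=1$, $\Im r\le0$. No pole is crossed.

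On the semicircle, $|r+\lambda|\ge\rho-1$ and $|r-\lambda|\ge\frac13$. The second bound is clear if $|\lambda-\rho|\le\frac12$, and otherwise it follows from $\Im\lambda\ge|\lambda-\rho|/\sqrt2$. By \eqref{Ecomplex}, the semicircle contributes $O(\rho^{-a})$.

On the rest of the contour, $|r^2-\lambda^2|\ge|r^2-\rho^2|\ge\rho$. In the general case, we write this part as an integral in $\xi$, as in \eqref{spectral}. The Cauchy--Schwarz inequality and \eqref{tail}, with $z=\lambda^2$ and $w=\rho$, bound it by $C\rho^{-1/2}$. In the convex case it is at most
$$
C\int_{r>0,\ |r-\rho|\ge1}\frac{r^{1/3}}{|r^2-\rho^2|}\,dr\le C\rho^{-\frac23}\log\rho\,.
$$
This proves \eqref{general} and \eqref{curved} for $0\le\arg\lambda\le\pi$.

\subsection{The lower half plane}
By \eqref{jump},
$$
G(\lambda)=\begin{cases}G(e^{i\pi}\lambda)+2iE(\lambda)\,,&-\pi\le\arg\lambda\le0\,,\\[2pt]
G(e^{-i\pi}\lambda)-2iE(-\lambda)\,,&\pi\le\arg\lambda\le2\pi\,.\end{cases}
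$$
In each line the first term has just been estimated, and the second is bounded by \eqref{Ecomplex}. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Application to Resonance Free Regions}\label{sec:res}

For $\Im\lambda\gg0$, the number $\lambda^2$ is outside the spectrum of $-\Delta_{V,\Gamma}$, and $\|VG(\lambda)\|<1$ by \eqref{general}. Given $g\in L^2(\R^d)$, set
$$
f=(I+VG(\lambda))^{-1}V\gamma R_0(\lambda)g\,,\qquad u=R_0(\lambda)(g-\gamma^*f)\in H^1(\R^d)\,.
$$
Then $V\gamma u=f$, so $(-\Delta-\lambda^2)u+\gamma^*V\gamma u=g$. Therefore
\begin{equation}\label{resolvent}
R_V(\lambda)=R_0(\lambda)-R_0(\lambda)\gamma^*\,(I+VG(\lambda))^{-1}\,V\gamma R_0(\lambda)\,.
\end{equation}
Since $VG(\lambda)$ is compact and holomorphic, and $I+VG(\lambda)$ is invertible somewhere, the analytic Fredholm theorem \cite[Theorem VI.14]{RS} shows that the inverse is meromorphic. Thus \eqref{resolvent} continues $R_V(\lambda):L^2_{\rm comp}\to H^1_{\rm loc}$ meromorphically, and a point $\lambda\ne0$ at which $\|VG(\lambda)\|<1$ is not a resonance.

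To prove Theorem \ref{thm:res}, we may assume $\e<a\,d_\Gamma^{-1}$. Suppose that $|\Re\lambda|\ge R\ge2$ and that \eqref{region} fails. Then $e^{d_\Gamma(\Im\lambda)_-}\le|\lambda|^{a-\e d_\Gamma}$, and Theorem \ref{thm:main} gives
$$
\|VG(\lambda)\|\le C\,\|V\|\,|\lambda|^{-\e d_\Gamma}\log\la\lambda\ra\,.
$$
The right side is less than $1$ if $R$ is large, so $\lambda$ is not a resonance.\qed

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. Stegun,
\emph{Handbook of mathematical functions.} Dover, New York, 1972.

\bibitem{AP} A. B. Aleksandrov and V. V. Peller,
Operator Lipschitz functions. Russian Math. Surveys {\bf 71} (2016), 605--702.

\bibitem{Blair} M. Blair,
$L^q$ bounds on restrictions of spectral clusters to submanifolds for low regularity metrics. Anal. PDE {\bf 6} (2013), 1263--1288.

\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov,
Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds. Duke Math. J. {\bf 138} (2007), 445--486.

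\bibitem{GS} J. Galkowski and H. Smith,
Restriction bounds for the free resolvent and resonances in lossy scattering. Int. Math. Res. Not. (2015), 7473--7509. References are to the version of January 2014, arXiv:1401.6243.

\bibitem{GSp} J. Galkowski and E. A. Spence,
Wavenumber-explicit regularity estimates on the acoustic single- and double-layer operators. Integral Equations Operator Theory {\bf 91} (2019), article 6.

\bibitem{GrS} A. Greenleaf and A. Seeger,
Fourier integral operators with fold singularities. J. Reine Angew. Math. {\bf 455} (1994), 35--56.

\bibitem{HT} X. Han and M. Tacy, with an appendix by J. Galkowski,
Sharp norm estimates of layer potentials and operators at high frequency. J. Funct. Anal. {\bf 269} (2015), 2890--2926.

\bibitem{Kato} T. Kato,
Wave operators and similarity for some non-selfadjoint operators. Math. Ann. {\bf 162} (1966), 258--279.

\bibitem{ML} C. S. Morawetz and D. Ludwig,
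An inequality for the reduced wave operator and the justification of geometrical optics. Comm. Pure Appl. Math. {\bf 21} (1968), 187--203.

\bibitem{RS} M. Reed and B. Simon,
\emph{Methods of modern mathematical physics I: functional analysis.} Academic Press, New York, 1980.

\bibitem{Tat} D. Tataru,
On the regularity of boundary traces for the wave equation. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 26} (1998), 185--206.

\bibitem{Tem} F. Temur,
The endpoint $k$-linear restriction estimate for curved surfaces in $\R^n$. Preprint, arXiv:2612.45401.

\end{thebibliography}
\end{document}
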